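\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\operatorname{\mathbf E}}
\renewcommand{\P}{\operatorname{\mathbb P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Poi}{\operatorname{Poisson}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}

\title{Zeros in Fisher--Yates Tables with Arbitrary Margins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A uniform permutation in $S_n$ falls into a double coset of two Young subgroups, and so determines a random contingency table. Let $Z$ be the number of zeros in the table, with mean $\mu$ and variance $\sigma^2$. Diaconis and Simper gave a Poisson limit theorem for $Z$ when the row sums are equal. Here the margins are arbitrary. 1) For large $n$ and $\mu\ge1$, the total variation distance from $Z$ to $\Poi(\mu)$ has exact order $1-\sigma^2/\mu$. We also obtain a necessary and sufficient condition for a Poisson limit, and find the positions of the zeros in that case. 2) The generating function of $Z$ has no roots in a fixed disc about $1$, and the variance controls all the cumulants. Cram\'er's large deviation estimate and an optimal Berry--Esseen bound follow.
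\end{abstract}

\section{Introduction}

Split $[n]=\{1,\dots,n\}$ into blocks $R_1,\dots,R_I$ of sizes $r_i$, and again into blocks $C_1,\dots,C_J$ of sizes $c_j$. The double coset of $\pi\in S_n$ with respect to the two Young subgroups is recorded by the table $T_{ij}=|\pi R_i\cap C_j|$. When $\pi$ is uniform, $T$ has the \emph{Fisher--Yates distribution}. How many of its entries vanish?

Call this number $Z$. Diaconis and Simper \cite[Section 5.2]{DS} state that $Z$ converges to $\Poi(\beta)$ when
\begin{equation}\label{eq:DS}
r_1=\dots=r_I=n/I\qquad\text{and}\qquad I\sum_{j}(1-c_j/n)^{n/I}\to\beta .
\end{equation}
Their computations suggested that mildly unequal row sums could be allowed, and they asked where the zeros lie. The present paper puts no restriction on the shape of the margins. Write $p_{ij}=\P(T_{ij}=0)$, $\mu=\E Z$ and $\sigma^2=\Var Z$. There are three conclusions.

\begin{itemize}
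\item The error in the Poisson approximation is determined up to absolute constants. For all large $n$ and all margins with $\mu\ge1$,
\[
\dtv\big(Z,\Poi(\mu)\big)\asymp 1-\frac{\sigma^2}{\mu}.
\]
This is the main result. See Theorem \ref{thm:poisson}, which also allows $\mu<1$.

\item Along any sequence of margins, $Z$ converges to $\Poi(\beta)$ \emph{if and only if} $\sum p_{ij}\to\beta$ and $\max p_{ij}\to0$. The zeros are then asymptotically placed independently. See Corollary \ref{cor:poisson}. Condition \eqref{eq:DS} turns out to need a supplement, and $I/\log n\to\infty$ is enough (Example \ref{ex:DS}).

\item For all margins and $m\ge2$, the $m$th cumulant of $Z$ is at most $m!\,C^m(1+\sigma^2)$ in absolute value. Thus $Z$ is asymptotically normal exactly when $\sigma\to\infty$, with error of order $1/\sigma$. The same holds for the zeros in any prescribed set of cells. See Theorem \ref{thm:normal}.
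\end{itemize}

Section \ref{sec:back} collects what is needed about hypergeometric probabilities, permanents and Gelfand pairs. Section \ref{sec:poisson} treats Poisson approximation and Section \ref{sec:normal} treats normal approximation. Each of these two sections opens with statements, examples and earlier work. Some open problems are given at the end.

\section{Background}\label{sec:back}

Throughout, $I,J\ge2$, since otherwise there are no zeros. We write $A\lesssim B$ for $A\le CB$ with $C$ an absolute constant, and $A\asymp B$ for $A\lesssim B\lesssim A$. Falling factorials are denoted by $(x)_m$.

\subsection{Single cells}

The pairs $(a,\pi(a))$ are the \emph{edges} of $\pi$. A \emph{cell} $u=(i,j)$ is identified with $R_i\times C_j$, so $T_u$ counts the edges in $u$. Two distinct cells are \emph{collinear} if they share a row or a column. With $r=r_i$ and $c=c_j$, put
\[
X_u=\one\{T_u=0\},\qquad p_u=\E X_u=\prod_{s=0}^{r-1}\Big(1-\frac c{n-s}\Big)_+,\qquad \lambda_u=\E T_u=\frac{rc}n .
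\]
The value of $p_u$ is symmetric in $r,c$ and decreasing in each. Also $1-\lambda_u\le p_u\le e^{-\lambda_u}$ and $\sum_u\lambda_u=n$. Dividing the $s$th factor by $1-c/n$ gives $(1-sc/((n-s)(n-c)))_+$, so
\begin{equation}\label{eq:ratio}
1-\frac{r^2c}{(n-r)(n-c)}\le\frac{p_u}{\tilde p_u}\le1,\qquad \tilde p_u=(1-c/n)^r .
\end{equation}
For large $n$,
\begin{equation}\label{eq:plower}
p_u\ge e^{-1.45\lambda_u}\qquad\text{if }\max(r,c)\le n/2\text{ and }\lambda_u\le4\log n .
\end{equation}
Indeed, if $r\le c$ then $r=o(n)$ and $p_u\ge(1-c/(n-r))^r$, while $-\log(1-x)\le1.4x$ on $[0,0.51]$.

\subsection{Permanents}

Let $\theta_n=\log n!/(n\log n)$, so that $\theta_n\ge\max(1/2,\,1-1/\log n)$. Bristiel and Caputo \cite[Corollary 1.14]{BC}, extending inequalities of Bregman and of Carlen, Lieb and Loss, prove that for functions $f_a\ge0$ and $0<\theta\le\theta_n$,
\begin{equation}\label{eq:BC}
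\E\prod_{a=1}^n f_a(\pi(a))\le\prod_{a=1}^n\Big(\frac1n\sum_{b=1}^n f_a(b)^{1/\theta}\Big)^{\theta}.
\end{equation}
Taking the $f_a$ to be indicators shows that, for any set $\mathcal S$ of cells,
\begin{equation}\label{eq:joint}
\P(T_u=0\text{ for all }u\in\mathcal S)\le\prod_{u\in\mathcal S}\tilde p_u^{\,\theta_n}\le\prod_{u\in\mathcal S}e^{-\theta_n\lambda_u}.
\end{equation}

\subsection{Gelfand pairs and covariances}\label{sec:gelfand}

This subsection is the classical theory of Hahn polynomials on $S_n$ (see \cite{Dunkl}, \cite[Chapter 3F]{Diaconis}), in the form needed below. For $m\le n/2$, let $\mathcal V_m$ be the space of real functions $f$ on $m$-subsets of $[n]$ with $\sum_{A\supset B}f(A)=0$ for every $(m-1)$-set $B$. This is the irreducible representation of shape $(n-m,m)$, of dimension $d_m=\binom nm-\binom n{m-1}$. The stabilizer of an $r$-set $R$ fixes a line in $\mathcal V_m$ for each $m\le\min(r,n-r)$, and fixes no nonzero vector in any other irreducible representation.

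For such $m$, a fixed vector has the form $f(A)=b_{|A\cap R|}$, where
\[
(r-k)b_{k+1}+(n-r-m+1+k)b_k=0 .
\]
Thus $b_0=(-1)^mw_m(r)b_m$, with $w_m(r)=(r)_m/(n-r)_m$. The projection $f_R$ of $\one\{A\subset R\}$ on $\mathcal V_m$ is a nonzero fixed vector. It has $\|f_R\|^2=\binom rm b_m$, and $\langle f_R,f_{R'}\rangle=\binom{r'}m b_0$ if $R'$ is an $r'$-set disjoint from $R$. Multiplying by the same formula with $R,R'$ exchanged shows that the unit vectors $\varphi_m(R)=f_R/\|f_R\|$ satisfy
\begin{equation}\label{eq:gram}
\langle\varphi_m(R),\varphi_m(R')\rangle=(-1)^m\sqrt{w_m(r)w_m(r')}\qquad(R\cap R'=\emptyset).
\end{equation}

A function of $T_u$, $u=(i,j)$, is bi-invariant. It is therefore a combination of the functions $\chi_{u,m}=\sqrt{d_m}\,\langle\pi\varphi_m(R_i),\varphi_m(C_j)\rangle$. Call $m$ the \emph{level}. The variable $T_u$ itself involves only levels $0$ and $1$. By Schur's relations, different levels are orthogonal, and for $v=(k,l)$,
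\begin{equation}\label{eq:schur}
\E[\chi_{u,m}\chi_{v,m}]=\langle\varphi_m(R_i),\varphi_m(R_k)\rangle\,\langle\varphi_m(C_j),\varphi_m(C_l)\rangle .
\end{equation}
If $p_u>0$, evaluating $\chi_{u,m}$ on $\{T_u=0\}$ by \eqref{eq:gram} gives
\begin{equation}\label{eq:coef}
X_u=\sum_{m=0}^{\min(r_i,c_j)}a_{u,m}\chi_{u,m},\qquad a_{u,m}=(-1)^mp_u\sqrt{d_mw_m(r_i)w_m(c_j)} .
\end{equation}

\begin{lemma}\label{lem:gram}
(a) For $m\ge1$ and real $t_u$, $\E(\sum_ut_u\chi_{u,m})^2\le25\sum_ut_u^2$. Hence $\Var\sum_uf_u(T_u)\le25\sum_u\Var f_u(T_u)$ for all functions $f_u$.

(b) Put $x_u=r_ic_j/((n-r_i)(n-c_j))$. If $u\ne v$ are not collinear, then
\[
0\le\Cov(X_u,X_v)\le p_up_v\,(e^{nx_ux_v}-1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:gram}, the Gram matrix of any family of the $\varphi_m(R_i)$ is within $\sum_i w_m(r_i)$ of the identity in operator norm. For the rows with $r_i\le n/3$ this sum is at most $3/2$. At most two rows remain, so the full Gram matrix has norm at most $5$. The same holds for columns, and \eqref{eq:schur} gives (a).

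In (b) we may assume $p_u,p_v>0$. The covariance is
\[
p_up_v\sum_{m\ge1}d_m\,w_m(r_i)w_m(c_j)\,w_m(r_k)w_m(c_l).
\]
Now $d_m\le n^m/m!$, and $w_m(r_i)w_m(c_j)\le x_u^m$ because $r_i+c_j\le n$.
\end{proof}

\section{Poisson approximation}\label{sec:poisson}

\subsection{Introduction}

Recall that $Z=\sum_uX_u$ has mean $\mu=\sum_up_u$. Put
\[
\delta=\mu-\sigma^2,\qquad Q=\sum_up_u^2,\qquad\mu_*=\max(1,\mu).
\]

\begin{theorem}\label{thm:poisson}
For each $\mu_0>0$ there is $n_0$ such that all margins with $n\ge n_0$ and $\mu\ge\mu_0$ satisfy
\[
\dtv\big(Z,\Poi(\mu)\big)\asymp\frac{\delta}{\mu_*}
\qquad\text{and}\qquad
\frac Q2\le\delta\lesssim Q\log\frac{e\mu}Q .
\]
The implied constants are absolute.
\end{theorem}

\begin{corollary}\label{cor:poisson}
Consider any sequence of margins.
\begin{enumerate}
\item[(a)] $\dtv(Z,\Poi(\mu))\to0$ if and only if $Q/\mu_*\to0$.
\item[(b)] For $0<\beta<\infty$, $Z$ converges in law to $\Poi(\beta)$ if and only if $\mu\to\beta$ and $\max_up_u\to0$.
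\item[(c)] When the conditions in (b) hold, the total variation distance between the array $(X_u)$ and an array of independent Bernoulli$(p_u)$ variables tends to zero.
\end{enumerate}
\end{corollary}

Part (c) answers the question on the positions of the zeros raised in \cite[Section 5.3]{DS} and recalled in \cite{Paguyo}.

For independent indicators, the order $\delta/\mu_*$ is a theorem of Barbour and Hall \cite{BH}. The theory for negatively related indicators is in \cite{BHJ}. Our indicators have covariances of both signs, and the usual Stein--Chen bound adds their absolute values. The main work below is to retain the cancellation between them.

\begin{example}\label{ex:DS}
Take two equal rows and column sums $(n-1,1)$. Then \eqref{eq:DS} holds with $\beta=2e^{-1/2}$, but $Z=1$ always. So \eqref{eq:DS} alone does not give a Poisson limit.

It does if also $I/\log n\to\infty$. The sum in \eqref{eq:DS} is $\sum_u\tilde p_u$, so $p_u\le\tilde p_u=O(1/I)$. Cells with $\lambda_u>4\log n$ contribute $o(1)$ to this sum. So does a column with $c_1>2n/3$, as $\tilde p_{i1}\le\tilde p_{i2}^{\,2}$. On the other cells, \eqref{eq:ratio} gives $p_u/\tilde p_u=1-O(\log n/I)$. Hence $\mu\to\beta$ and Corollary \ref{cor:poisson} applies.
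\end{example}

\begin{example}
Both bounds on $\delta$ are attained up to constants. If all margins equal $1$, then $Z$ is constant and $\delta=\mu\sim Q$. Next let $I=J\to\infty$ with all margins equal to $\lambda I$, for a fixed integer $\lambda\ge1$. The level $1$ part of $Z$ vanishes, and the Gram matrices at levels $m\ge2$ tend uniformly to the identity. By \eqref{eq:coef}, $\sigma^2/\mu\to1-(1+\lambda)e^{-\lambda}$. So $\delta\sim(1+\lambda)Q\sim Q\log(e\mu/Q)$.

Some lower bound on $\mu$ is needed in the theorem. A $2\times2$ table with equal margins and $n\ge4$ has $Z\in\{0,2\}$ and $\delta<0$.
\end{example}

In Sections \ref{sec:switch}--\ref{sec:stein}, $\mu\ge\mu_0$ and $n$ is large. Terms $o(\cdot)$ are uniform over such margins.

\subsection{A switching coupling}\label{sec:switch}

Fix $u=(i,j)$ with $p_u>0$, so that $n_u=n-r_i-c_j\ge0$. There are $n_u+T_u$ \emph{outer} edges, lying in neither row $i$ nor column $j$. Assign to the edges in $u$ distinct outer edges, uniformly at random. Then \emph{switch} each assigned pair $(a,b),(a',b')$ to $(a,b'),(a',b)$. Call the result $\pi^u$.

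The construction commutes with the stabilizers of $R_i$ and $C_j$. Together these preserve $T_u$ and act transitively on $\{T_u=0\}$. So $\pi^u$ is uniform on $\{T_u=0\}$ and is independent of $T_u(\pi)$.

Let $M_u$ be the set of cells $v\ne u$ with $X_v(\pi^u)\ne X_v(\pi)$. Then $|M_u|\le3T_u$. Entries collinear with $u$ can only increase, and the others can only decrease. Put $s_{uv}=1$ in the first case and $s_{uv}=-1$ in the second. Then
\begin{equation}\label{eq:cov}
\Cov(X_u,X_v)=-s_{uv}\,p_u\P(v\in M_u),\qquad\sum_{v\ne u}|\Cov(X_u,X_v)|\le3p_u\lambda_u .
\end{equation}
For $v=(i,l)$ in the row of $u$,
\begin{equation}\label{eq:psi}
\P(v\in M_u\mid\pi)=X_v\,\psi_{uv}(T_u),\qquad\psi_{uv}(t)=1-\prod_{s=1}^t\Big(1-\frac{c_l}{n_u+s}\Big)_+ .
\end{equation}
The transposed formula holds in the column of $u$. For $v$ not collinear with $u$,
\begin{equation}\label{eq:far}
\P(v\in M_u\mid\pi)=\one\{T_v\ge1\}\,\frac{(T_u)_{T_v}}{(n_u+T_u)_{T_v}} .
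\end{equation}

Call $u$ \emph{bad} if $\lambda_u>4\log n$ or $\max(r_i,c_j)>(1-\eta)n$, and \emph{good} otherwise. The absolute constant $\eta\le1/5$ is fixed by the next lemma. Put $q_u=e^{-0.99\lambda_u}$, so that $(1+\lambda_u)p_u\lesssim q_u$.

\begin{lemma}\label{lem:bad}
We have $Q\ge n^{-2}$ and $\sum_u\lambda_uq_u^3\lesssim Q$. If $\eta$ is small enough, then
\[
\sum_{u\ \mathrm{bad}}p_u(1+3\lambda_u)\le Q/100 .
\]
\end{lemma}

\begin{proof}
Cells with $\lambda_u>4\log n$ contribute $O(n^{-3})$ to both sums. Since $1-p_u\le\lambda_u$, Cauchy--Schwarz gives
\[
\mu_0\le\mu\le Q+\sum_u\lambda_up_u\le Q+(4nQ\log n)^{1/2}+n^{-3}.
\]
So $Q\ge n^{-2}$, and those cells contribute $o(Q)$.

If $\lambda_u\le4\log n$ and $r_i,c_j\le n/2$, then $\lambda_uq_u^3\lesssim e^{-2.9\lambda_u}\le p_u^2$ by \eqref{eq:plower}. At most one row and one column exceed $n/2$. Replacing such a row or column by another one increases $e^{-2.9\lambda_u}$. So including them costs a factor of at most $4$.

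Finally, suppose $r_1>(1-\eta)n$. Then $p_{1j}\le\eta$. Also $r_1\ge4r_2$, so the product formula gives $p_{1j}\le p_{2j}^4$. Hence
\[
p_{1j}(1+3\lambda_{1j})\le p_{2j}^2\sup_{0<p\le\eta}\sqrt p\,\big(1+3\log(1/p)\big).
\]
The supremum tends to zero with $\eta$. Columns are treated in the same way.
\end{proof}

A good cell has $\min(r_i,c_j)=o(n)$, so $n_u\ge\eta n/2$. The ratio $\P(T_u=t+1)/\P(T_u=t)$ is at most $r_ic_j/((t+1)n_u)$. Thus for good $u$,
\begin{equation}\label{eq:tail}
\P(T_u=t)\le p_u\frac{(C\lambda_u)^t}{t!},\qquad\P(T_u>\log^2n)\le n^{-20}.
\end{equation}
We will also use the following consequence of Cauchy--Schwarz:
\begin{equation}\label{eq:Y}
Y:=\sum_{u\ \mathrm{good}}\lambda_up_u\le(4nQ\log n)^{1/2}.
\end{equation}

Let $M'_u=\{v\in M_u:T_v(\pi)\le1\}$, and define
\[
\gamma_u=\E\big[|M'_u|(|M'_u|-1)\big],\qquad
\rho_u^2=\sum_{k,l}\frac{r_kc_l}{n^2}\big(q_{il}^2+q_{kj}^2+q_{kl}^2\big).
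\]

\begin{lemma}\label{lem:three}
For good $u$,
\begin{gather*}
\E|M'_u|\lesssim\lambda_u\rho_u,\qquad
\gamma_u\lesssim\lambda_u(1+\lambda_u)\rho_u^2,\\
\E\big[\one\{T_u=1\}|M_u|\big]\lesssim\lambda_uq_u\rho_u,\qquad
\E|M_u\setminus M_u'|^2\lesssim n^{-1/2}.
\end{gather*}
Moreover,
\begin{equation}\label{eq:cubic}
\sum_u\lambda_uq_u(q_u+\rho_u)^2\lesssim Q,\qquad\sum_{u\ \mathrm{good}}p_u\gamma_u\lesssim Q .
\end{equation}
\end{lemma}

\begin{proof}
Any $s\le4$ given pairs are all edges with probability $O(n^{-s})$. Given that they are, the remaining edges form a Fisher--Yates table in which each $\lambda_v$ has dropped by at most $8$. By \eqref{eq:joint}, a given cell $v$ then has no further edge with probability $O(q_v)$. For two distinct cells $v,v'$ the probability is $O(q_vq_{v'})$.

Each $v\in M'_u$ has a \emph{witness}. This is a switch of an edge $x$ in $u$ with an outer edge $y$ in some cell $(k,l)$, such that $v$ is one of $(i,l),(k,j),(k,l)$ and contains no edge of $\pi$ other than $y$. There are $n\lambda_u$ possibilities for $x$ and $r_kc_l$ for $y$. Given $\pi$, a specified switch is made with probability $O(n^{-1})$, and two specified switches are made with probability $O(n^{-2})$. So
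\[
\E|M'_u|\lesssim n\lambda_u\sum_{k,l}r_kc_l\,n^{-3}(q_{il}+q_{kj}+q_{kl})\lesssim\lambda_u\rho_u .
\]
In the same way, pairs of distinct cells with a common witness contribute $O(\lambda_u\rho_u^2)$ to $\gamma_u$, and pairs with different witnesses contribute $O(\lambda_u^2\rho_u^2)$. If $T_u=1$, then $M_u=M'_u$ and $u$ has no edge other than $x$. This supplies the factor $q_u$ in the third bound.

At most $n$ cells have $T_v\ge2$. When $T_u\le\log^2n$, each lies in $M_u$ with conditional probability $O(n^{-2}\log^4n)$, by \eqref{eq:far}. With $|M_u|\le3T_u$ and \eqref{eq:tail}, this gives the fourth bound.

For \eqref{eq:cubic}, pick rows $i,k$ and columns $j,l$ independently, with probabilities proportional to the margins. Each of the four resulting cells has law $\lambda_u/n$. By H\"older's inequality the first sum is $O(\sum_u\lambda_uq_u^3)=O(Q)$. The second sum is at most a constant times the first.
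\end{proof}

\subsection{The mean minus the variance}

\begin{proposition}\label{prop:delta}
$\displaystyle Q/2\le\delta\le Q+\sum_{u\ne v}|\Cov(X_u,X_v)|\lesssim Q\log(e\mu/Q)$.
\end{proposition}

\begin{proof}
We have $\delta=Q-\sum_{u\ne v}\Cov(X_u,X_v)$. By \eqref{eq:cov} and Lemma \ref{lem:bad}, pairs containing a bad cell contribute at most $Q/50$ to the sum of the absolute values. For good $u\ne v$,
\begin{equation}\label{eq:covbound}
|\Cov(X_u,X_v)|\lesssim p_u\lambda_u\,p_v\lambda_v\times
\begin{cases}1/r_i&\text{if both lie in row }i,\\ 1/c_j&\text{if both lie in column }j,\\ 1/n&\text{otherwise.}\end{cases}
\end{equation}
The last case is Lemma \ref{lem:gram}(b). The first follows from \eqref{eq:psi}, because $\psi_{uv}(t)\le tc_l/n_u$ and $\E[T_u\mid T_v=0]=r_ic_j/(n-c_l)$. The second is its transpose. Cauchy--Schwarz now gives
\begin{equation}\label{eq:covsum}
\sum_{u\ne v\ \mathrm{good}}|\Cov(X_u,X_v)|\lesssim\sum_{u\ \mathrm{good}}\lambda_up_u^2\le Q\min\{4\log n,\ \log(\mu/Q)\}.
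\end{equation}
The last step uses $\lambda_u\le\log(1/p_u)$ and Jensen's inequality. This proves the upper bound.

Let $\Sigma_-$ and $\Sigma_+$ be the parts of the left side of \eqref{eq:covsum} from collinear and non-collinear pairs respectively. It remains to show $\Sigma_+\le\Sigma_-+o(Q)$. If $IJ\le n^{0.9}$, then
\[
\Sigma_+\lesssim Y^2/n\lesssim IJ\,Q\log^2n/n=o(Q).
\]
Otherwise we may assume $J\ge n^{0.45}$. At most $n^{0.4}$ columns have $c_j>n^{0.6}$. As $p_{ij}$ decreases in $c_j$, they carry at most a fraction $n^{-0.05}$ of $Q$. By \eqref{eq:covbound} and the argument for \eqref{eq:Y}, pairs meeting these columns contribute $O(n^{-0.025}Q\log n)$ to $\Sigma_+$.

For good cells in the other columns, put $y_{ij}=p_{ij}\lambda_{ij}/(1-r_i/n)$. Put $y_{ij}=0$ elsewhere, and let $y_i=\sum_jy_{ij}$. Then
\begin{equation}\label{eq:CS}
\frac1n\Big(\sum_iy_i\Big)^2\le\sum_i\frac{y_i^2}{r_i}\lesssim Q\log n,\qquad
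\sum_{i,j}\frac{y_{ij}^2}{r_i}\lesssim n^{-0.4}Q\log n .
\end{equation}
For a non-collinear pair of these cells, Lemma \ref{lem:gram}(b) bounds the covariance by $(1+O(n^{-0.4}))y_uy_v/n$. So
\[
\Sigma_+\le\frac1n\Big(\sum_iy_i\Big)^2-\frac1n\sum_iy_i^2+o(Q).
\]
For two of these cells $u=(i,j)$ and $v=(i,l)$ in one row,
\[
\frac{\E X_uX_v}{p_up_v}=\prod_{s=0}^{r_i-1}\Big(1-\frac{c_jc_l}{(n-s-c_j)(n-s-c_l)}\Big)\le e^{-t},\qquad t=\frac{r_ic_jc_l}{n(n-r_i)} .
\]
Here each denominator was bounded by $(n-s)(n-s-1)$, and the resulting sum telescopes. We have $t=O(n^{-0.3})$ and $p_up_vt=(1/r_i-1/n)y_uy_v$. Hence
\[
\Sigma_-\ge\sum_i\Big(\frac1{r_i}-\frac1n\Big)y_i^2-o(Q).
\]
The first inequality in \eqref{eq:CS} finishes the proof.
\end{proof}

\subsection{The Stein identity to second order}\label{sec:stein}

\begin{proposition}\label{prop:stein}
Let $g:\mathbb Z\to\mathbb R$ have bounded increments, and let $h(x)=g(x+2)-g(x+1)$. Put
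\[
\bar h=\E h(Z),\qquad H=\sup_x|h(x)-\bar h|,\qquad\omega=\sqrt{\Var h(Z)}+\sup_x|h(x+1)-h(x)| .
\]
Then, with $C$ absolute,
\[
\big|\E[\mu g(Z+1)-Zg(Z)]-\delta\bar h\big|\le Q\,(C\omega+H/10).
\]
\end{proposition}

\begin{proof}
For $g(x)=x$ the expectation equals $\delta$. So we may subtract a linear function from $g$ and assume $\bar h=0$. Write $Z_v=Z-X_v$. The quantity to be bounded is
\[
A=\sum_{u:\,p_u>0}p_u\E\big[g(Z+1)-g(Z(\pi^u))\big].
\]

\emph{Step 1: linearization.} If $X_u=1$, then $\pi^u=\pi$. Otherwise $Z(\pi^u)=Z+1-\sum_{v\in M_u}s_{uv}$. So, up to an error of at most $H|M_u\setminus M'_u|$,
\[
g(Z+1)-g(Z(\pi^u))=X_uh(Z_u)+\sum_{v\in M'_u}s_{uv}h(Z_v)+O\big(\omega|M'_u|(|M'_u|-1)\big).
\]
By \eqref{eq:cov} and Lemma \ref{lem:bad}, discarding all bad $u$ from $A$ costs at most $HQ/100$. Bad cells $v$, whether in the sum or in $M_u\setminus M_u'$, cost at most $HQ/100$ in total. By \eqref{eq:far} and \eqref{eq:tail},
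\[
\sum_{u\ne v\ \mathrm{good}}p_u\P(v\in M_u\setminus M_u')\lesssim n^{-16}+\mu Yn^{-2}\log^5n=o(Q),
\]
where we used $\mu\le2Q+Y$, $Y\le n$ and \eqref{eq:Y}. The $O(\cdot)$ terms total $O(\omega Q)$ by \eqref{eq:cubic}. Hence
\[
|A-(A_0+A_1-A_2)|\le C\omega Q+HQ/20,
\]
where, with all sums from now on over good cells,
\begin{align*}
A_0&=\sum_vp_v\E[X_vh(Z_v)],\\
A_1&=\sum_v\E[X_v\Psi_vh(Z_v)],&\Psi_v&=\sum_{u:\,s_{uv}=1}p_u\psi_{uv}(T_u),\\
A_2&=\sum_v\E[\one\{T_v=1\}\Lambda_vh(Z_v)],&\Lambda_v&=\sum_{u:\,s_{uv}=-1}\frac{p_uT_u}{n_u+T_u}.
\end{align*}

\emph{Step 2: the term $A_0$.} We have $|h(Z_v(\pi^v))-h(Z)|\le\omega(X_v+|M_v|)$. So Lemma \ref{lem:three} gives
\begin{align}
\big|\E[h(Z_v)\mid T_v=0]\big|&\lesssim\omega\,(p_v+\lambda_v\rho_v+n^{-1/2}),\label{eq:h1}\\
\E[h(Z_v)^2\mid T_v=0]^{1/2}&\lesssim\omega\,(1+\sqrt{\gamma_v}).\label{eq:h2}
\end{align}
By \eqref{eq:h1} and \eqref{eq:cubic}, $|A_0|\lesssim\omega Q$.

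\emph{Step 3: the term $A_1$.} First replace $\Psi_v$ by $\bar\Psi_v=\E[\Psi_v\mid T_v=0]$. By \eqref{eq:covbound},
\[
p_v\bar\Psi_v=\sum_{u:\,s_{uv}=1}|\Cov(X_u,X_v)|\lesssim p_v\lambda_v\rho_v .
\]
Multiply by \eqref{eq:h1} and sum over $v$. The first two terms of \eqref{eq:h1} give $O(\omega Q)$ by \eqref{eq:cubic}, and the third does so by \eqref{eq:covsum}.

It remains to treat $\Psi_v-\bar\Psi_v$. Split it into a row part and a column part. By symmetry it suffices to consider the row part, with $v=(i,l)$. Given $T_v=0$, the rest of row $i$ is multivariate hypergeometric. So its entries are negatively associated \cite{JP}, and each is distributed as a sum of independent Bernoulli variables \cite{VM}.

The function $\psi=\psi_{uv}$ is increasing and concave, with $\psi(0)=0$ and $\psi\le1$. Thus $t(\psi(t)-\psi(t-1))\le1$, and the Efron--Stein inequality gives
\[
\Var(\psi(T_u)\mid T_v=0)\le\E\big[T_u(\psi(T_u)-\psi(T_u-1))^2\mid T_v=0\big]\le\psi(1)\lesssim c_l/n .
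\]
So the row part has conditional variance $O(Q_ic_l/n)$, where $Q_i=\sum_jp_{ij}^2$. By \eqref{eq:h2}, its contribution to $A_1$ is at most a constant times
\[
\omega\sum_{i,l}p_{il}\sqrt{Q_ic_l/n}\,(1+\sqrt{\gamma_{il}})
\le\omega\sum_{i,l}\big(p_{il}^2+Q_ic_l/n+p_{il}\gamma_{il}\big)\lesssim\omega Q .
\]

\emph{Step 4: the term $A_2$.} First replace $\Lambda_v$ by its mean, which satisfies $\E\Lambda_v\lesssim Y/n\le\rho_v$. Compare $\pi$ with $\pi^v$, which is independent of $T_v$. Then \eqref{eq:tail}, \eqref{eq:h1} and Lemma \ref{lem:three} give
\[
\big|\E[\one\{T_v=1\}h(Z_v)]\big|\lesssim\omega\lambda_vp_v(p_v+\lambda_v\rho_v+n^{-1/2})+\omega\lambda_vq_v\rho_v .
\]
By \eqref{eq:cubic} and \eqref{eq:Y}, the total is $O(\omega Q+\omega n^{-3/2}Y^2)=O(\omega Q)$.

For the remainder, Lemma \ref{lem:gram}(a) and $\Var T_u\le\lambda_u$ give $\Var\Lambda_v\lesssim n^{-2}Q\log n$. Each switch changes $\Lambda_v$ by $O(\sqrt Q/n)$, because $p_u\le\sqrt Q$. So
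\[
\E|\Lambda_v(\pi^v)-\E\Lambda_v|\lesssim n^{-1}\sqrt Q\log n .
\]
Using the independence of $\pi^v$ and $T_v$ again,
\[
\sum_v\E\big[\one\{T_v=1\}|\Lambda_v-\E\Lambda_v|\big]\lesssim Yn^{-1}\sqrt Q\log n=o(Q).
\]
Thus $|A_2|\le C\omega Q+H\,o(Q)$, and the proposition follows.
\end{proof}

\subsection{Total variation distance}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
The bounds on $\delta$ are Proposition \ref{prop:delta}. In particular $Q\le2\delta$ and $\sigma^2\le\mu$.

For a set $B$ of nonnegative integers, the Stein equation
\[
\mu g(x+1)-xg(x)=\one_B(x)-\Poi(\mu)(B),\qquad x\ge0,
\]
has a solution whose increments are at most $1/\mu_*$ in absolute value \cite[Lemma 1.1.1]{BHJ}. We take $g$ constant on $x\le1$. Then $|\bar h|$, $H$ and $\omega$ are $O(1/\mu_*)$. Proposition \ref{prop:stein} gives $\dtv\lesssim\delta/\mu_*$.

For the lower bound, use the test function of Barbour and Hall \cite{BH},
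\[
g(x)=(x-\mu)\exp\big(-(x-\mu)^2/(K^2\mu_*)\big).
\]
It has $|g'|\le1$, $g'(\mu)=1$ and $|g''|\lesssim1/(K\sqrt{\mu_*})$. So $H\le2$, $\omega\lesssim1/K$ and $\bar h\ge1-C/K$. For a large absolute constant $K$, Proposition \ref{prop:stein} gives
\[
\E[\mu g(Z+1)-Zg(Z)]\ge\delta\,(1-2/5-C/K)\ge\delta/2 .
\]
The function $\mu g(x+1)-xg(x)=\mu(g(x+1)-g(x))-(x-\mu)g(x)$ is bounded by $(1+K^2)\mu_*$, and it has mean zero under $\Poi(\mu)$. Hence $\dtv\ge\delta/(4(1+K^2)\mu_*)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poisson}]
(a) Pass to subsequences. If $\mu\to0$, both quantities tend to zero. If the margins are constant, each vanishes exactly when $\mu=0$, since $Z$ is bounded. In the remaining case Theorem \ref{thm:poisson} applies. With $\varepsilon=Q/\mu_*$, it gives $\varepsilon\lesssim\dtv\lesssim\varepsilon\log(e/\varepsilon)$.

(b) We have $\max p_u^2\le Q\le\mu\max p_u$, so sufficiency follows from (a). Conversely, let $Z$ converge to $\Poi(\beta)$. By Lemma \ref{lem:gram}, $\sigma^2\le25\mu$. Chebyshev's inequality then forces $\mu$ to be bounded. So $Z$ is bounded in $L^2$, and $\mu\to\beta$. Now (a) gives $Q\to0$.

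(c) The coupling bound for Poisson processes \cite[Theorem 10.B]{BHJ} says that $(X_u)$ is within $\sum_up_u(p_u+\E|M_u|)$, in total variation, of independent $\Poi(p_u)$ variables. This tends to zero by \eqref{eq:cov} and Proposition \ref{prop:delta}. Passing from Poisson to Bernoulli variables costs at most $Q$.
\end{proof}

\section{Cumulants and normal approximation}\label{sec:normal}

\subsection{Introduction}

In this section $\cA$ is any set of cells and $Z_\cA=\sum_{u\in\cA}X_u$. Now $\mu$, $\sigma^2$ and $\kappa_m$ denote the mean, variance and cumulants of $Z_\cA$. The standard normal distribution function is $\Phi$.

\begin{theorem}\label{thm:normal}
There is an absolute constant $C$ such that, for all margins and all $\cA$,
\[
|\kappa_m|\le C\,m!\,41^m(1+\sigma^2),\qquad m\ge2 .
\]
Consequently, if $\sigma>0$,
\[
\sup_x\big|\P(Z_\cA-\mu\le x\sigma)-\Phi(x)\big|\le C/\sigma .
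\]
If $\sigma\ge C$ and $0\le x\le\sigma/C$, then
\[
\P\big(\pm(Z_\cA-\mu)\ge x\sigma\big)=(1-\Phi(x))\exp\big(O((1+x^3)/\sigma)\big).
\]
\end{theorem}

An integer variable has an atom of size $\gtrsim1/(1+\sigma)$. So the rate $1/\sigma$ is sharp for every choice of margins with $\sigma\ge1$, and asymptotic normality holds exactly when $\sigma\to\infty$.

This condition can be read off from the margins. Call $u=(i,j)$ \emph{sparse} if $\lambda_u\le1$ and \emph{dense} otherwise. Put
\[
\nu_u=\begin{cases}\E(T_u)_2=(r_i)_2(c_j)_2/(n)_2&u\text{ sparse},\\ p_u&u\text{ dense},\end{cases}
\qquad\nu(\cA)=\sum_{u\in\cA}\nu_u .
\]
Let $L$ be the sum of the $T_u$ over the sparse cells of $\cA$. Take the $n\times n$ indicator matrix of the union of these cells, and center its rows and columns to get a matrix $\xi$. Then $L-\E L=\sum_a\xi(a,\pi(a))$, and Hoeffding's formula gives $\Var L=\sum_{a,b}\xi(a,b)^2/(n-1)$.

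\begin{theorem}\label{thm:var}
For all margins and all $\cA$, $\ 1+\sigma^2\asymp1+\nu(\cA)+\Var L$.
\end{theorem}

Three lines of earlier work are close to these results.
\begin{itemize}
\item For empty boxes in the classical occupancy problem, the rate $1/\sigma$ is due to Englund \cite{Englund}. Hwang and Janson \cite{HJ} prove a local limit theorem for unequal boxes whenever the variance diverges.
\item If all margins equal $1$, then $Z_\cA$ is linear in the table and the rate $1/\sigma$ follows from Bolthausen's theorem \cite{Bolthausen}. Duan, Lyu and Powell \cite{DLP} prove a central limit theorem for linear statistics in a family of tables that includes Fisher--Yates.
\item The table is also the bipartite configuration model, and $Z=IJ-n+\sum_u(T_u-1)_+$. Angel, van der Hofstad and Holmgren \cite{AHH} give Poisson and normal approximations for the related count $\sum_u\binom{T_u}2$ under conditions on the degrees. In the non-bipartite model they ask about normality of $\sum_u(T_u-1)_+$ when the degrees are not $o(\sqrt n)$. Barbour and R\"ollin \cite{BR} treat general local statistics, with bounds that depend on the largest degree.
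\end{itemize}

\begin{example}\label{ex:parity}
The analog of the local limit theorem of \cite{HJ} is false. Let all $r_i=2$ and $c_1=c_2=n/2$. Then $\sigma^2\asymp n$ for large $n$, by Theorem \ref{thm:var}. But the number of rows equal to $(1,1)$ has the parity of $c_1$, so the parity of $Z$ is fixed.
\end{example}

\subsection{A disc without roots}

The next theorem does not use the rectangular shape of the cells. Its proof adapts Barvinok's induction for permanents of matrices close to the all-ones matrix \cite{Barvinok}. The added ingredient is statement (B), which controls an arbitrary set of forbidden edges.

\begin{theorem}\label{thm:roots}
Partition $[n]\times[n]$ in any way into sets $B_u$, and let $X_u$ indicate that $\pi$ has no edge in $B_u$. If the nonzero complex numbers $z_u$ satisfy $|1-1/z_u|\le1/40$, then $\E\prod_uz_u^{X_u}\ne0$.
\end{theorem}

\begin{proof}
Put $\tau=1/40$ and $K=10/9$. For $U,V\subset[n]$ of equal size $k$ and $F\subset[n]\times[n]$, let
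\[
G(U,V;F)=\E\Big[\one\{\text{no edge lies in }F\}\prod_uz_u^{X_u}\Big],
\]
where the edges now come from a uniform bijection $U\to V$. We omit $F$ when it is empty. We prove by induction on $k$ that
\begin{enumerate}
\item[(A)] $|G(U-a,V-b)|\le K|G(U,V)|$ for all $a\in U$ and $b\in V$;
\item[(B)] $|G(U,V;F)|\le|G(U,V)|$ for all $F$.
\end{enumerate}
Both are trivial for $k=0$. Since $G(\emptyset,\emptyset)=\prod_uz_u\ne0$, the theorem follows from (A).

Fix $U,V$ of size $k\ge1$ and $a\in U$. Abbreviate $G(F)=G(U,V;F)$ and $G_b(F)=G(U-a,V-b;F)$. Given that $(a,b)$ is an edge, let $H_b(F)$ be the conditional expectation of $\prod_uz_u^{X_u}$ times the indicator that no \emph{other} edge lies in $F$. If $(a,b)\in B_u$, then
\[
H_b(F)=G_b(F)-(1-1/z_u)\,G_b(F\cup B_u).
\]
So (B) at size $k-1$ gives
\begin{equation}\label{eq:one}
|H_b(F)-G_b(F)|\le\tau|G_b| .
\end{equation}

Let $d$ be the largest degree of the bipartite graph $F\cap(U\times V)$, and let $b\ne b'$ lie in $V$. Expand $G_b(F)$ according to the preimage $a'$ of $b'$, and $G_{b'}(F)$ according to the preimage $a'$ of $b$. In both averages, compare the term $a'$ with $G(U-a-a',V-b-b';F)$. By induction this quantity has modulus at most $|G(U-a-a',V-b-b')|\le K|G_b|$. If the exposed edge is not in $F$, the difference is at most $\tau K|G_b|$, by \eqref{eq:one} one size down. Otherwise the term is zero, and this happens for at most $d$ values of $a'$. Hence
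\begin{equation}\label{eq:two}
|G_b(F)-G_{b'}(F)|\le2K\Big(\tau+\frac d{k-1}\Big)|G_b| .
\end{equation}

Take $F=\emptyset$. For every $b'\in V$, \eqref{eq:one} and \eqref{eq:two} give
\[
|H_{b'}-G_b|\le\big(2K\tau+\tau(1+2K\tau)\big)|G_b|\le|G_b|/10 .
\]
Since $G$ is the average of the $H_{b'}$, we get $|G|\ge\frac9{10}|G_b|$. This is (A).

For (B), use a second induction on $|F\cap(U\times V)|$. We may assume $d\ge1$. By the symmetry between $U$ and $V$, we may also assume that $a$ has degree $d$. Let $N$ be its set of neighbors and put $x=d/k$. Then $G(F)=k^{-1}\sum_{b\notin N}H_b(F)$. If $x\ge1/8$, it follows that
\[
|G(F)|\le\tfrac78(1+\tau)K|G|\le|G| .
\]
If $x<1/8$, then $d/(k-1)\le1/8$. By \eqref{eq:one}, \eqref{eq:two} and (A), any two of the $H_b(F)$ differ by at most $(2\tau K+2K^2(\tau+\frac18))|G|\le|G|$. Their average is $G(F')$, where $F'$ is $F$ with the pairs $(a,b)$ removed. Thus
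\[
|G(F)|=\Big|G(F')-\frac1k\sum_{b\in N}H_b(F)\Big|\le(1-x)|G(F')|+x|G|\le|G| .\qedhere
\]
\end{proof}

By a general theorem of Michelen and Sahasrabudhe \cite{MS}, this already gives normal approximation with error $O(\log n/\sigma)$. The next two subsections remove the dependence on $n$. There we may assume that $n$ is large, since bounded $n$ is absorbed in the constants.

\subsection{The order of the variance}

On sparse cells, write $X_u=1-T_u+(T_u-1)_+$. This gives
\begin{equation}\label{eq:decomp}
Z_\cA=\text{constant}-L+W_0+W_1+W_2 .
\end{equation}
Here $W_0$ is the sum of $(T_u-1)_+$ over the sparse cells of $\cA$. The variables $W_1$ and $W_2$ count the zeros in the dense cells of $\cA$ with $r_i\le c_j$ and with $r_i>c_j$ respectively.

\begin{proof}[Proof of Theorem \ref{thm:var}]
By Lemma \ref{lem:gram}(a), $\Var(W_0+W_1+W_2)\le25\nu(\cA)$. So it suffices to prove $\nu(\cA)\lesssim1+\sigma^2$. Cells with $\lambda_u>4\log n$ contribute at most $1$ to $\nu(\cA)$. Consider the other cells with $\nu_u>0$. Their margins $r,c$ are at least $2$.

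At even levels, all the terms in \eqref{eq:schur} and \eqref{eq:coef} are nonnegative. Therefore
\begin{equation}\label{eq:even}
\sigma^2\ge\sum_{u\in\cA}\ \sum_{m\ge2\text{ even}}a_{u,m}^2 .
\end{equation}

If $u$ is sparse, then $r,c\le n/2$, and $p_u\gtrsim1$ by \eqref{eq:plower}. So $a_{u,2}^2\gtrsim\nu_u$.

For dense $u$, put $t_m=a_{u,m}^2/p_u$. These numbers sum to $1$, and $t_0=p_u\le1/e$. Suppose first that both margins are at most $2n/3$, say with $c\le r$. Then $c=o(n)$, and
\[
\frac{t_{m+1}}{t_m}\asymp\frac{(r-m)(c-m)}{(m+1)\,n},\qquad0\le m<c .
\]
So $t_m^2\lesssim t_{m-1}t_{m+1}$ for $0<m<c$, and $t_c\lesssim t_{c-1}$. Let $t=t_2+t_4+\cdots$. It follows that $t_1\lesssim\sqrt t$ and $t_3+t_5+\cdots\lesssim t$. Hence $t\gtrsim1$. By \eqref{eq:even}, the cells treated so far contribute $O(1+\sigma^2)$ to $\nu(\cA)$.

What remains is a set $\cD$ of cells in one row with $r>2n/3$, having $2\le c_j\le6\log n$, and a similar set $\cD'$ in one column. For $u\in\cD$, put $\varepsilon=1-r/n<1/3$. Then $p_u\le\varepsilon^c$, so
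\[
t_0+t_1\le(1+o(1))\big(\varepsilon^c+c(1-\varepsilon)\varepsilon^{c-1}\big)\le5/9+o(1).
\]
Thus $\sum_{m\ge2}a_{u,m}^2\ge p_u/3$. For $m\ge2$, the Gram matrix of the columns of $\cD$ is within $\sum_j(c_j/(n-c_j))^2=o(1)$ of the identity.

Let $\|\cdot\|_*$ be the $L^2$ norm of the part in levels $m\ge2$. We have shown $\|Z_\cD\|_*^2\ge\nu(\cD)/4$, and the same holds for $\cD'$. No cell of $\cD$ is collinear with a cell of $\cD'$, so the cross terms are nonnegative at every level. Let $\cA'=\cA\setminus(\cD\cup\cD')$. Since $\|X_u\|_*^2\le\nu_u$, Lemma \ref{lem:gram}(a) gives
\[
\tfrac14\nu(\cD\cup\cD')\le\|Z_\cA-Z_{\cA'}\|_*^2\le2\sigma^2+50\,\nu(\cA')\lesssim1+\sigma^2 .\qedhere
\]
\end{proof}

\subsection{Exponential moments}

\begin{lemma}\label{lem:mgf}
For real $|s|\le1/4$, $\ \log\E e^{s(Z_\cA-\mu)}\lesssim1+\sigma^2$.
\end{lemma}

\begin{proof}
Write $\nu=\nu(\cA)$. By \eqref{eq:decomp}, H\"older's inequality and Theorem \ref{thm:var}, it suffices to show
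\[
\log\E e^{s(W-\E W)}\lesssim1+\nu+\Var L,\qquad|s|\le1,
\]
for $W=L,W_0,W_1,W_2$.

The matrix $\xi$ has zero row sums and entries bounded by $2$. So \eqref{eq:BC} with $\theta=1/2$ gives
\[
\E e^{s(L-\E L)}\le\prod_a\Big(1+\frac Cn\sum_b\xi(a,b)^2\Big)^{1/2}\le e^{C\Var L}.
\]
The other three variables are nonnegative, with mean at most $\nu$. For them it is enough to bound $\E e^W$.

For $W_0$, use $e^{(t-1)_+}\le1+\sum_{k\ge2}2^k\binom tk$. Counting sets of edges, and using $(n)_k\ge(n/e)^k$ for $k\le n$, gives
\[
\E\prod_u\binom{T_u}{k_u}\le\prod_{u=(i,j)}\frac{(r_i)_{k_u}(c_j)_{k_u}}{k_u!}\Big(\frac en\Big)^{k_u}.
\]
For a sparse cell and $k\ge2$, we have $(r_i)_k(c_j)_k/n^k\le\nu_u$. So $\E e^{W_0}\le\prod_{u\in\cA}(1+C\nu_u)\le e^{C\nu}$.

For $W_1$, expand $\prod_u(1+(e-1)X_u)$ and apply \eqref{eq:joint}. This gives $\log\E e^{W_1}\le2\sum_u\tilde p_u^{\,\theta_n}$, summed over the cells of $W_1$. These have $2\le r\le c$. Those with $\tilde p_u\le n^{-4}$ contribute at most $1$ to the sum. The others have $\tilde p_u^{\,\theta_n}\le e^4\tilde p_u$ and $\lambda_u\le4\log n$.

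If $n-c<\sqrt n$, then $\tilde p_u\le1/n$, and there are at most $n$ such cells. Otherwise the error term in \eqref{eq:ratio} is $O(r\log n/(n-c))$. This is $o(1)$, because $r\le(4n\log n)^{1/2}$ always and $r\le8\log n$ when $c>n/2$. So $\tilde p_u\le2p_u$ for these cells, and $\log\E e^{W_1}\lesssim1+\nu$. The case of $W_2$ follows by transposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Apply Theorem \ref{thm:roots} with $z_u=e^s$ on $\cA$ and $z_u=1$ elsewhere. It shows that
\[
f(s)=\log\E e^{s(Z_\cA-\mu)}=\sum_{m\ge2}\kappa_m\frac{s^m}{m!}
\]
is analytic for $|s|\le1/41$. On this disc, $\operatorname{Re}f(s)\le f(\operatorname{Re}s)\lesssim1+\sigma^2$ by Lemma \ref{lem:mgf}. The Borel--Carath\'eodory inequality gives $|\kappa_m|/m!\le2\cdot41^m\sup\operatorname{Re}f$. This is the first claim.

For $\sigma\ge1$, the standardized variable therefore has cumulants bounded by $m!/\Delta^{m-2}$ for $m\ge3$, with $\Delta\asymp\sigma$. Under this condition the Kolmogorov distance to the normal law is $O(1/\Delta)$. For large $\Delta$ and $0\le x\le\Delta/C$, the ratio of either tail to the normal tail is $\exp(O((1+x^3)/\Delta))$. See \cite[Corollary 2.1 and Lemma 2.3]{SS}. For $\sigma<1$ the Berry--Esseen bound is trivial.
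\end{proof}

\subsection{Further questions}

\begin{enumerate}
\item When $\sigma$ stays bounded, laws other than the Poisson can occur as limits, as in Example \ref{ex:DS}. We have not classified them.
\item Is parity, as in Example \ref{ex:parity}, the only obstruction to a local limit theorem when $\sigma\to\infty$?
\item Theorem \ref{thm:roots} holds for any partition of $[n]\times[n]$. Does the cumulant bound of Theorem \ref{thm:normal} hold in the same generality?
\end{enumerate}

\begin{thebibliography}{99}\small

\bibitem{AHH} O. Angel, R. van der Hofstad and C. Holmgren, Limit laws for self-loops and multiple edges in the configuration model, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 55 (2019); arXiv:1603.07172.

\bibitem{BH} A. D. Barbour and P. Hall, On the rate of Poisson convergence, \emph{Math. Proc. Cambridge Philos. Soc.} 95 (1984).

\bibitem{BHJ} A. D. Barbour, L. Holst and S. Janson, \emph{Poisson Approximation}, Oxford University Press, 1992.

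\bibitem{BR} A. D. Barbour and A. R\"ollin, Central limit theorems in the configuration model, \emph{Ann. Appl. Probab.} 29 (2019).

\bibitem{Barvinok} A. Barvinok, Computing the permanent of (some) complex matrices, \emph{Found. Comput. Math.} 16 (2016).

\bibitem{Bolthausen} E. Bolthausen, An estimate of the remainder in a combinatorial central limit theorem, \emph{Z. Wahrsch. Verw. Gebiete} 66 (1984).

\bibitem{BC} A. Bristiel and P. Caputo, Entropy inequalities for random walks and permutations, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 60 (2024); arXiv:2109.06009.

\bibitem{Diaconis} P. Diaconis, \emph{Group Representations in Probability and Statistics}, IMS, 1988.

\bibitem{DS} P. Diaconis and M. Simper, Statistical enumeration of groups by double cosets, arXiv:2102.04576 (2021).

\bibitem{DLP} D. Duan, H. Lyu and W. Powell, Poisson contingency tables, Gibbs permutations, and entropic optimal transport, arXiv:2610.14616 (2026).

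\bibitem{Dunkl} C. F. Dunkl, An addition theorem for Hahn polynomials: the spherical functions, \emph{SIAM J. Math. Anal.} 9 (1978).

\bibitem{Englund} G. Englund, A remainder term estimate for the normal approximation in classical occupancy, \emph{Ann. Probab.} 9 (1981).

\bibitem{HJ} H.-K. Hwang and S. Janson, Local limit theorems for finite and infinite urn models, \emph{Ann. Probab.} 36 (2008).

\bibitem{JP} K. Joag-Dev and F. Proschan, Negative association of random variables with applications, \emph{Ann. Statist.} 11 (1983).

\bibitem{MS} M. Michelen and J. Sahasrabudhe, Central limit theorems and the geometry of polynomials, arXiv:1908.09020 (2019).

\bibitem{Paguyo} J. E. Paguyo, Fixed points, descents, and inversions in parabolic double cosets of the symmetric group, arXiv:2112.07728 (2021).

\bibitem{SS} L. Saulis and V. A. Statulevi\v{c}ius, \emph{Limit Theorems for Large Deviations}, Kluwer, 1991.

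\bibitem{VM} V. A. Vatutin and V. G. Mikhailov, Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles, \emph{Theory Probab. Appl.} 27 (1982).

\end{thebibliography}

\end{document}
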